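# Fluxes and Spontaneous Compactification in Type I Strings with Broken Supersymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dilaton tadpole of the $USp(32)$ Type I string makes its most symmetric background end at a finite distance. We show that, for the two-derivative effective action, the same happens in every static background unless the electric flux density reaches that of the $AdS_3\times S^7$ vacuum. This threshold is sharp. No spatial symmetry is assumed, and magnetic three-form and gauge fields may be arbitrarily strong. Below the threshold, every point lies within a string-frame distance of order $(Tg_s)^{-1/2}$ of an edge of space, where $T$ is the tadpole and $g_s$ the local coupling. Horizons and D5-brane throats cannot replace this edge. The first part of the paper derives the bound, with explicit constants. The second applies it to four-dimensional vacua, to Born–Infeld fields and to the other two non-tachyonic strings.

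## TABLE OF CONTENTS

**1. Introduction**

*General results*

**2. Static backgrounds of the $USp(32)$ string**

**3. Growth of the string coupling**

**4. From the growth of the coupling to the edge**

*Applications*

**5. Four-dimensional vacua and the electric threshold**

**6. Born–Infeld fields and the other non-tachyonic strings**

**7. Conclusions**

**Appendix: Horizons and regularity**

## 1. Introduction

Type I strings with brane supersymmetry breaking [2, 3] are free of tachyons and of Ramond–Ramond tadpoles, but they have a dilaton tadpole. Flat space must therefore be replaced by a curved background [4]. For the ten-dimensional $USp(32)$ model, Dudas and Mourad [5] found the background with nine-dimensional Poincaré symmetry. Its tenth dimension is a finite interval with singular ends, one of them strongly coupled. The review by Dudas [1] describes this spontaneous compactification and reads it as a hint that nonperturbative effects cannot be avoided. That argument rests on a single solution.

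Many more solutions are now known, with anisotropies, curvatures, fluxes and branes [6, 7, 8]. They are obtained from symmetric ansätze or by linearization, and singularities at finite distance keep reappearing. Buratti, Delgado and Uranga [9] proposed, on the basis of examples, that a dynamical tadpole always cuts off spacetime at a distance scaling as an inverse power of its strength. Fluxes are the obstacle to such a general statement, because they can balance the tadpole. They do so in the smooth $AdS_3\times S^7$ vacuum [10, 11] and in its generalizations [12]. The known no-go theorems with fluxes [13] integrate over a compact internal space and do not bound distances.

Without form fields, more is known. Case [14] excluded complete solutions of the relevant quasi-Einstein equations, and Reiris [15] excluded complete static Einstein–scalar solutions with a positive exponential potential. Both obtained local estimates from a Laplacian comparison theorem, which needs a lower bound on a Bakry–Émery tensor of finite effective dimension. Fluxes spoil this bound. We shall see that they preserve a bound of infinite effective dimension in the D1-brane frame. The comparison theorems for that case require further control of the weight or of the geometry near the base point [16]. Here the weight is the dilaton, which is unbounded below near D5-branes. Maximum principles at infinity [17] can address complete spaces, but they rely on asymptotic volume growth and give no bound on the distance.

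The purpose of this paper is to prove the finite-distance bound in the presence of fluxes, in any codimension, and to find the exact flux density at which it fails. The estimate is of Keller–Osserman type [18]. The new step replaces Laplacian comparison by a one-parameter family of quantum-mechanical ground states. Two of its ingredients are borrowed. Integrating the Bochner identity against a ground state goes back to Perelman [19]. Localizing a variational problem with a merely Lipschitz function of the distance is the idea behind Gromov's $\mu$-bubbles [20].

We use the signature $(-,+,\dots,+)$ and ten-dimensional indices $A,B$. For a $p$-form, $|F_p|^2=F_{A_1\dots A_p}F^{A_1\dots A_p}/p!$. The local string coupling is $g_s=e^\phi$.

## 2. Static backgrounds of the $USp(32)$ string

### – Field equations in the D1-brane frame

The bosonic two-derivative action in the string frame is

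$$
S=\frac1{2k_{10}^2}\int d^{10}x\sqrt{-g}\,\Big\{e^{-2\phi}\big[R+4(\partial\phi)^2\big]-\tfrac12|F_3|^2-e^{-\phi}\big[\tfrac12|F_2|^2+T\big]\Big\}. \tag{2.1}
$$

The constant $T>0$, of order $1/\alpha'$, is the total tension of the antibranes and the orientifold plane. A positive trace over gauge indices, including its normalization, is understood in $|F_2|^2$. We shall use only the metric and dilaton equations, so the Yang–Mills Chern–Simons term in $F_3$ plays no role.

In terms of the D1-brane metric $G=e^{-\phi}g$, the action becomes

$$
S=\frac1{2k_{10}^2}\int d^{10}x\sqrt{-G}\,e^{2\phi}\Big\{R+4(\partial\phi)^2-\tfrac12|F_3|^2-\tfrac12|F_2|^2-2\Lambda\Big\},\qquad \Lambda\equiv\tfrac12Te^{2\phi}. \tag{2.2}
$$

All contractions now refer to $G$. The field equations are

$$
R-4\Box\phi-4(\partial\phi)^2-\tfrac12|F_3|^2-\tfrac12|F_2|^2=4\Lambda , \tag{2.3}
$$

$$
{\cal R}_{AB}\equiv R_{AB}-2\nabla_A\nabla_B\phi=\Lambda G_{AB}+\tfrac12\sum_{p=2,3}\iota_AF_p\cdot\iota_BF_p . \tag{2.4}
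$$

Subtracting (2.3) from the trace of (2.4) gives

$$
{\cal L}\phi=3\Lambda+\tfrac12|F_3|^2+\tfrac14|F_2|^2,\qquad {\cal L}\equiv\Box+2\nabla\phi\cdot\nabla . \tag{2.5}
$$

The advantage of this frame is that the fluxes enter (2.4) with no negative trace term.

### – Static backgrounds and their edge

We consider metrics

$$
ds_G^2=e^{2\sigma}ds^2({\cal M}_d)+ds^2(Y), \tag{2.6}
$$

where $Y$ is a connected Riemannian manifold of dimension $10-d$, and $\sigma$ and $\phi$ are functions on $Y$. For $d=1$, ${\cal M}_1$ is the time axis and (2.6) is the general static metric. For $d>1$, ${\cal M}_d$ is Minkowski, de Sitter or anti-de Sitter space, and the field strengths respect its symmetry. Nothing is assumed about the topology or the isometries of $Y$.

Split each field strength into electric and magnetic parts, so that $|F_p|^2=|{\cal B}_p|^2-|{\cal E}_p|^2$, and define

$$
\rho_e=|{\cal E}_3|^2+\tfrac12|{\cal E}_2|^2,\qquad \rho_m=|{\cal B}_3|^2+\tfrac12|{\cal B}_2|^2 . \tag{2.7}
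$$

A unit vector $\xi$ tangent to $Y$ satisfies $|\iota_\xi F_p|^2\ge-|{\cal E}_p|^2$. Hence

$$
{\cal R}(\xi,\xi)\ge\Lambda-\rho_e,\qquad {\cal L}\phi=3\Lambda+\tfrac12(\rho_m-\rho_e). \tag{2.8}
$$

The space $Y$ consists of points where the fields are smooth and solve the equations. For $d=1$ we add to it, as boundary components, all regular non-degenerate Killing horizons. Their temperatures may differ (see the Appendix).

Distances can be measured with any of the metrics $e^{2c\phi}G$. The values $c=0,\frac14,\frac12$ give the D1-brane, Einstein and string frames. The *distance to the edge* is

$$
D_c(p)=\sup\{r:\ \text{the closed ball of radius $r$ about $p$ in $Y$ is compact}\}. \tag{2.9}
$$

It is infinite when $Y$ is complete. Singularities and localized sources at finite distance belong to the edge. Horizons do not, and neither do infinitely long throats. For example, an extremal D5-brane has $G=dx_6^2+H\,dy_4^2$ and $e^{-2\phi}=H$, with $H\propto|y|^{-2}$ near the core. The core is a complete end $\mathbb R\times S^3$, and it is not an edge for $D_0$.

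### – The distance bound

Our main result is the following.

**Distance bound.** *Let $0<\epsilon\le1$ and $K\ge0$. Suppose that a solution of the form (2.6) satisfies*

$$
\rho_e-\rho_m\le6(1-\epsilon)\Lambda,\qquad \rho_e\le(1+K)\Lambda \tag{2.10}
$$

*throughout $Y$. Then, for every $p\in Y$ and every $0\le c<1$,*

$$
D_c(p)\le\frac{2^{c+1/2}}{1-2^{c-1}}\;\frac{\kappa}{\sqrt T\,g_s(p)^{1-c}},\qquad \kappa\equiv\frac{200\sqrt{1+5K}}{\epsilon}. \tag{2.11}
$$

Purely magnetic backgrounds satisfy (2.10) with $\epsilon=1$ and $K=0$, however strong the fields are. The single condition $\rho_e\le6(1-\epsilon)\Lambda$ implies (2.10) with $K=5$.

## 3. Growth of the string coupling

In order to cover the heterotic string later, we allow both signs $s=\pm1$ in

$$
{\cal L}=\Box+2s\nabla\phi\cdot\nabla,\qquad {\cal R}_{AB}=R_{AB}-2s\nabla_A\nabla_B\phi,\qquad d\mu=e^{2s\phi+d\sigma}\,d{\rm vol}_Y . \tag{3.1}
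$$

The orientifold has $s=1$. On functions on $Y$, the operator ${\cal L}$ is symmetric with respect to $d\mu$, and the weighted Bochner identity [16] reads

$$
\tfrac12{\cal L}|\nabla v|^2=|\nabla\nabla v|^2+{\cal R}(\nabla v,\nabla v)+\nabla v\cdot\nabla{\cal L}v . \tag{3.2}
$$

The ten-dimensional Hessian of $v$ consists of the Hessian on $Y$ and of $d$ eigenvalues equal to $\nabla\sigma\cdot\nabla v$. Its square is therefore non-negative despite the Lorentzian signature, and

$$
|\Box v|\le\sqrt{10}\,|\nabla\nabla v| . \tag{3.3}
$$

**Growth lemma.** *Let $\Lambda$ be a positive constant times $e^{2\phi}$, and suppose that*

$$
{\cal R}(\xi,\xi)\ge-K\Lambda,\qquad {\cal L}\phi\ge3\epsilon\Lambda \tag{3.4}
$$

*for all unit vectors $\xi$ tangent to $Y$. If the closed ball of radius $\kappa/\sqrt{\Lambda(p)}$ about $p$ is compact, then it contains a point where $g_s\ge2g_s(p)$.*

By (2.8), the conditions (2.10) imply (3.4). The rest of this section proves the lemma.

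Choose units in which $\Lambda(p)=1$, and set $y=g_s/g_s(p)$, so that $\Lambda=y^2$. Let $r$ be the distance from $p$, and let $B=\{r<\kappa\}$. Assume, for a contradiction, that $\bar B$ is compact and that $y<2$ on it. On $B$ we then have

$$
{\cal R}(\xi,\xi)\ge-4K,\qquad {\cal L}y=y\big({\cal L}\phi+|\nabla\phi|^2\big)\ge3\epsilon y^3+y|\nabla\phi|^2 . \tag{3.5}
$$

We fix three constants,

$$
I_0=121(1+5K),\qquad \ell=\frac{\epsilon}{6\sqrt{I_0}},\qquad \alpha_0=\frac{\epsilon}{(7+40K)I_0}. \tag{3.6}
$$

Note that $3/\ell<\kappa$.

### – An auxiliary ground state

Consider a particle in $B$ with the potential

$$
U=\ell r-y . \tag{3.7}
$$

The first term confines the particle, and the second attracts it to large coupling. For $\alpha>0$, its Dirichlet ground-state energy is

$$
w(\alpha)=\min\Big\{\int_B\big(4\alpha|\nabla u|^2+Uu^2\big)d\mu\ :\ u\in H^1_0(B),\ \int_Bu^2d\mu=1\Big\}. \tag{3.8}
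$$

The minimizer $u$ exists and is positive in $B$. Its regularity is discussed in the Appendix. Write $u^2=e^v$, and let $\langle\cdot\rangle$ denote the average in the probability measure $e^vd\mu$. The Schrödinger equation and the energy are

$$
\alpha\big(2{\cal L}v+|\nabla v|^2\big)=U-w,\qquad w=\alpha I+\langle U\rangle,\qquad I\equiv\langle|\nabla v|^2\rangle . \tag{3.9}
$$

As a minimum of non-decreasing affine functions of $\alpha$, the energy $w$ is concave, continuous and non-decreasing. Its derivative equals $I$ almost everywhere. Trial functions concentrated near $p$ show that $w(0^+)\le U(p)=-1$. Therefore

$$
w(\alpha)\le-1+\int_0^\alpha I\,d\alpha' . \tag{3.10}
$$

We shall show that $\alpha$ can be raised to $\alpha_0$ with the particle still bound, and that the tadpole forbids such a bound state.

Let $\chi$ equal $1$ for $r\le2/\ell$, decrease linearly in $r$, and vanish for $r\ge3/\ell$. It has compact support in $B$, and $|\nabla\chi|\le\ell$. Define

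$$
Q=\langle\chi^2|\nabla\nabla v|^2\rangle,\qquad Z=\langle\chi^2y|\nabla\phi|^2\rangle . \tag{3.11}
$$

### – Two estimates for a bound state

Suppose that $w(\alpha)\le-\frac12$.

i) *The kinetic energy.* In the classically allowed region $\{U<w\}$ one has $y>\frac12$ and $\ell r<\frac32$, so $\chi=1$ there. By (3.9) and (3.3),

$$
\frac{w-U}{\alpha}=-2\Box v-4s\nabla\phi\cdot\nabla v-|\nabla v|^2\le2\sqrt{10}\,|\nabla\nabla v|+4|\nabla\phi|^2 . \tag{3.12}
$$

The average of the left-hand side is $I$. The forbidden region contributes non-positively and can be dropped. In the allowed region $4|\nabla\phi|^2\le8y|\nabla\phi|^2$, and the Cauchy–Schwarz inequality gives

$$
I\le2\sqrt{10Q}+8Z . \tag{3.13}
$$

This step uses the finite dimension of spacetime. It involves $\nabla\phi$ only where the coupling is comparable to $g_s(p)$, which is why weakly coupled throats do no harm.

ii) *The Bochner inequality.* Inserting (3.9) in (3.2), we obtain

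$$
\tfrac12\big({\cal L}+\nabla v\cdot\nabla\big)|\nabla v|^2=|\nabla\nabla v|^2+{\cal R}(\nabla v,\nabla v)+\frac1{2\alpha}\nabla v\cdot\nabla U . \tag{3.14}
$$

The operator on the left is symmetric with respect to $e^vd\mu$. Multiply by $\chi^2$ and average. After an integration by parts, the left-hand side becomes

$$
-2\langle\chi\,\nabla\nabla v(\nabla\chi,\nabla v)\rangle\le\tfrac12Q+2\ell^2I .
$$

With the first inequality in (3.5), this yields

$$
\alpha Q+\langle\chi^2\nabla v\cdot\nabla U\rangle\le\alpha(8K+4\ell^2)I . \tag{3.15}
$$

The confining term of $U$ contributes at least $-\ell\sqrt I$ to the average on the left. Only $|\nabla r|\le1$ is used here, and no second derivative of $r$ appears. The other term is integrated by parts:

$$
\begin{aligned}
-\langle\chi^2\nabla v\cdot\nabla y\rangle&=\langle\chi^2{\cal L}y\rangle+2\langle\chi y\,\nabla\chi\cdot\nabla\phi\rangle\\
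&\ge3\epsilon\langle\chi^2y^3\rangle+Z-\big(\tfrac12Z+2\langle y|\nabla\chi|^2\rangle\big)\\
&\ge3\epsilon\langle\chi^2y^3\rangle+\tfrac12Z-4\ell^2 .
\end{aligned} \tag{3.16}
$$

Wherever $U<0$ we have $\chi=1$ and $-U\le y$. Jensen's inequality and $\langle U\rangle\le w\le-\frac12$ then give

$$
\langle\chi^2y^3\rangle\ge\langle(-U)_+^3\rangle\ge\langle(-U)_+\rangle^3\ge\tfrac18 .
$$

Collecting the terms, we arrive at

$$
\alpha Q+\tfrac12Z+\tfrac38\epsilon\le\Sigma(\alpha,I),\qquad \Sigma(\alpha,I)\equiv\ell\sqrt I+\alpha(8K+4\ell^2)I+4\ell^2 . \tag{3.17}
$$

In particular $Q\le\Sigma/\alpha$ and $Z\le2\Sigma$, so (3.13) becomes

$$
I\le2\sqrt{10\,\Sigma/\alpha}+16\,\Sigma . \tag{3.18}
$$

### – Raising the kinetic term

Let $\Sigma_0=\Sigma(\alpha_0,I_0)$. The constants (3.6) satisfy three inequalities. The first two are

$$
\alpha_0I_0\le\tfrac17,\qquad \Sigma_0<\Big(\frac16+\frac15+\frac1{900}\Big)\epsilon<\tfrac38\epsilon . \tag{3.19}
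$$

The third follows from these and from $105+600K\le I_0-12$:

$$
2\sqrt{10\,\Sigma_0/\alpha_0}+16\,\Sigma_0<\sqrt{(105+600K)I_0}+6\le\sqrt{(I_0-12)I_0}+6<I_0 . \tag{3.20}
$$

We claim that, whenever $\alpha\le\alpha_0$ and $w(\alpha)\le-\frac12$,

$$
I<I_0\,(\alpha_0/\alpha)^{2/3}. \tag{3.21}
$$

If not, $t=I/I_0$ satisfies $t\ge1$ and $\alpha_0/\alpha\le t^{3/2}$. Comparing the three terms of $\Sigma$ one by one, we find

$$
\Sigma\le t\,\Sigma_0,\qquad \Sigma/\alpha\le t^2\,\Sigma_0/\alpha_0 .
$$

Then (3.18) and (3.20) give $I<tI_0=I$, which is absurd. This proves (3.21).

Let $\alpha_1$ be the largest value in $(0,\alpha_0]$ for which $w\le-\frac12$. It exists because $w$ is continuous and $w(0^+)\le-1$. Since $w$ is non-decreasing, (3.21) holds on all of $(0,\alpha_1]$. Its right-hand side is integrable, and (3.10) gives

$$
w(\alpha_1)\le-1+3\alpha_0I_0\le-\tfrac47<-\tfrac12 .
$$

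By continuity, $\alpha_1=\alpha_0$. At this value (3.21) says that $I<I_0$, and hence $\Sigma<\Sigma_0<\frac38\epsilon$. This contradicts (3.17), and the growth lemma is proved.

## 4. From the growth of the coupling to the edge

Fix $0\le c<1$ and define

$$
\delta(p)=\big(2g_s(p)\big)^c\frac{\kappa}{\sqrt{\Lambda(p)}}=\frac{2^{c+1/2}\,\kappa}{\sqrt T\,g_s(p)^{1-c}} . \tag{4.1}
$$

We first show that if $D_c(p)>\delta(p)$, there is a point $p'$ with $g_s(p')=2g_s(p)$ within a distance $\delta(p)$ of $p$, in the metric $e^{2c\phi}G$.

Let $Y'$ be the connected component of $\{g_s<2g_s(p)\}$ that contains $p$. Apply the growth lemma to $Y'$, with its intrinsic $G$-distance. The closed ball of radius $\kappa/\sqrt{\Lambda(p)}$ in $Y'$ cannot be compact.

On $Y'$ we have $e^{c\phi}\le(2g_s(p))^c$. This ball therefore lies within a distance $\delta(p)$ of $p$ in the metric $e^{2c\phi}G$, and so it has compact closure in $Y$. Being closed in $Y'$ but not compact, it has a limit point $p'$ outside $Y'$. At that point $g_s=2g_s(p)$, as required.

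Now let

$$
\Delta(p)=\frac{\delta(p)}{1-2^{c-1}},
$$

which is the right-hand side of (2.11). Since $\delta(p')=2^{c-1}\delta(p)$, we have $\Delta(p)=\delta(p)+\Delta(p')$. If $D_c(p)>\Delta(p)$, the triangle inequality gives

$$
D_c(p')\ge D_c(p)-\delta(p)>\Delta(p'),
$$

and the step can be repeated indefinitely. The resulting points all lie in the compact ball of radius $\Delta(p)$ about $p$, while the coupling doubles at each step. A continuous function cannot be unbounded on a compact set. Hence $D_c(p)\le\Delta(p)$, which proves (2.11).

This argument used only (3.4) and $\Lambda=\frac12Tg_s^2$. We shall apply it again in Section 6.

## 5. Four-dimensional vacua and the electric threshold

### – Vacua with four or more spacetime dimensions

For $d\ge4$, invariant two- and three-forms have no components along ${\cal M}_d$, so $\rho_e=0$ and $\kappa=200$. For these vacua, and for every purely magnetic static background,

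$$
D_0\le\frac{570}{\sqrt T\,g_s},\qquad D_{\rm string}\le\frac{1370}{\sqrt{Tg_s}},\qquad D_{\rm Einstein}\le\frac{830}{\sqrt V}, \tag{5.1}
$$

where $V=Tg_s^{3/2}$ is the Einstein-frame potential. The last inequality is the finite-distance relation proposed in [9], as an upper bound and for this model.

The bounds hold for either sign of the cosmological constant and for any warping. They exclude complete internal spaces, compact or not, with any number of D5-brane throats. They also exclude complete static exteriors for neutral or magnetically charged black holes.

These are bounds on the distance to the edge and not on the diameter, since space may extend indefinitely along the edge. This happens in the background of [5], which in the D1-brane frame reads

$$
ds_G^2=z^{-2/9}e^{-z^2/2}\,dx_9^2+\frac{dz^2}{\Lambda},\qquad g_s=g_0\,z^{2/3}e^{3z^2/4},\qquad 0<z<\infty . \tag{5.2}
$$

At fixed $z$, the product $D_c\sqrt T\,g_s^{1-c}$ is positive and independent of $g_0$. The power of the coupling in (2.11) therefore cannot be improved.

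### – The electric threshold

The distance bound applies to any open subset of a solution. Apply it, with $K=5$, to the components of the set $\{\rho_e<6(1-\epsilon)\Lambda\}$. This gives a statement with no hypothesis on the fluxes.

*In any static solution and for any $0<\epsilon<1$, every point $p$ lies within a D1-brane distance*

$$
\frac{2900}{\epsilon\sqrt T\,g_s(p)} \tag{5.3}
$$

*either of the edge or of a point where $\rho_e\ge6(1-\epsilon)\Lambda$. In particular, a static background that is complete in any of the three frames has*

$$
\sup_Y\frac{\rho_e}{\Lambda}\ge6 . \tag{5.4}
$$

The number 6 is optimal. Take a constant dilaton, and let $F_3$ be proportional to the volume form of ${\cal M}_3$. Equation (2.5) requires $\rho_e=6\Lambda$. Equation (2.4) then gives

$$
R_{AB}=-2\Lambda G_{AB}\ \text{ on }{\cal M}_3,\qquad R_{AB}=\Lambda G_{AB}\ \text{ on }Y .
$$

These equations are solved by the complete $AdS_3\times S^7$ vacuum of [10, 11], with squared radii $1/\Lambda$ and $6/\Lambda$. This vacuum thus has the smallest peak value of $\rho_e/\Lambda$ among all complete static backgrounds.

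### – Strong coupling

The edge need not be strongly coupled, but the usual integration argument gives a sufficient condition for strong coupling to occur somewhere. For any Lipschitz function $\chi$ of compact support,

$$
\int\chi^2g_s\,{\cal L}\phi\,d\mu=-\int g_s\big(\chi^2|\nabla\phi|^2+2\chi\nabla\chi\cdot\nabla\phi\big)d\mu\le\int g_s|\nabla\chi|^2d\mu . \tag{5.5}
$$

Say that the ends of $Y$ have zero capacity if $\int|\nabla\chi|^2d\mu$ can be made arbitrarily small while $\chi=1$ on a fixed open set. This is the case for D5-brane throats. It is also the case for both ends of (5.2), where the integral is proportional to $\int z\,\chi'^2dz$.

Under (2.10) we have ${\cal L}\phi>0$, so the left-hand side of (5.5) stays away from zero. If the ends have zero capacity, $g_s$ must therefore be unbounded. For this class of backgrounds, the expectation of [1] that strong coupling is unavoidable is correct.

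## 6. Born–Infeld fields and the other non-tachyonic strings

### – Internal magnetic fields to all orders

Internal magnetic fields [21] can be of order $1/\alpha'$, where the Yang–Mills approximation fails. For slowly varying fields $F^a$ in the Cartan subalgebra, the last term of (2.1) is replaced by

$$
-Te^{-\phi}\Big[\frac12+\frac1{32}\sum_{a=1}^{16}W_a\Big],\qquad W_a=\sqrt{\det\big(1+2\pi\alpha'g^{-1}F^a\big)} . \tag{6.1}
$$

The constant $\frac12$ comes from the orientifold plane.

Let $P$ be the symmetric part of $(1+2\pi\alpha'g^{-1}F)^{-1}$. In the string frame, a term $-Te^{-\phi}W$ contributes

$$
Te^\phi W\big(\tfrac14-\tfrac12P\big)\ \text{ to }\ R^A{}_B+2\nabla^A\nabla_B\phi,\qquad \tfrac14Te^\phi W\,({\rm tr}P-4)\ \text{ to }\ \Box\phi-2(\partial\phi)^2 .
$$

Passing to the D1-brane frame adds half of the second expression to the first, and multiplies both by $e^\phi$. The contributions become

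$$
\delta{\cal R}^A{}_B=\Lambda W\Big[\frac{{\rm tr}P-2}{4}\,\delta^A_B-P^A{}_B\Big],\qquad \delta({\cal L}\phi)=\tfrac12\Lambda W\,({\rm tr}P-4). \tag{6.2}
$$

For $F=0$ these reduce to $\Lambda\delta^A_B$ and $3\Lambda$, in agreement with (2.4) and (2.5).

For internal fields, the eigenvalues of $P$ lie in $(0,1]$. When $d\ge4$, at least four of them equal one. Each brane then contributes non-negatively to ${\cal L}\phi$, and the orientifold plane alone gives ${\cal L}\phi\ge\frac32\Lambda$. The magnetic three-form only strengthens both inequalities in (3.4). There are two cases.

i) For $d\ge5$, each $F^a$ has rank at most four, so ${\rm tr}P\ge6$ and ${\cal R}(\xi,\xi)\ge0$. The bound (2.11) holds with $\kappa=400$, for fields of any strength.

ii) For $d=4$, suppose that $W_a\le W_{\max}$. Then ${\cal R}(\xi,\xi)\ge-\frac14W_{\max}\Lambda$, and (2.11) holds with $\kappa=400\sqrt{1+5W_{\max}/4}$.

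### – The $U(32)$ orientifold

This model [22] has a tadpole of the same form, together with a one-form field strength and a self-dual five-form. A Ramond–Ramond $p$-form contributes

$$
\delta{\cal R}_{AB}=\tfrac12e^{(3-p)\phi}\Big[\iota_AF_p\cdot\iota_BF_p+\frac{3-p}{4}|F_p|^2G_{AB}\Big],\qquad \delta({\cal L}\phi)=\frac{5-p}{4}\,e^{(3-p)\phi}|F_p|^2 . \tag{6.3}
$$

For $p=5$ there is an additional factor $\frac12$, and $|F_5|^2=0$.

Add $2e^{2\phi}|{\cal E}_1|^2+\frac14e^{-2\phi}|{\cal E}_5|^2$ to $\rho_e$, and add the corresponding magnetic expression to $\rho_m$. Then (2.8) remains valid. The distance bound and the threshold (5.4) follow unchanged, and the threshold is again attained by $AdS_3\times S^7$.

### – The $SO(16)\times SO(16)$ heterotic string

For this model [23] the string frame itself plays the role of $G$, with $s=-1$. The Lagrangian is

$$
e^{-2\phi}\Big[R+4(\partial\phi)^2-\tfrac12|H_3|^2-\tfrac12|F_2|^2\Big]-T .
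$$

Set $\Lambda=\frac12Te^{2\phi}$, and use $H_3$ in place of $F_3$ in (2.7). The field equations (see e.g. [12]) give

$$
{\cal R}(\xi,\xi)\ge-\Lambda-\rho_e,\qquad {\cal L}\phi=5\Lambda-\tfrac12(\rho_m-\rho_e). \tag{6.4}
$$

Here it is the magnetic flux that can balance the tadpole. If $\rho_m+\rho_e\le10(1-\epsilon)\Lambda$, then (3.4) holds with $K=11$. The argument of Section 4 with $c=0$ gives

$$
D_{\rm string}(p)\le\frac{4300}{\epsilon\sqrt T\,g_s(p)} . \tag{6.5}
$$

A static heterotic background that is complete in the string frame must therefore have $\sup(\rho_m+\rho_e)/\Lambda\ge10$. This threshold is also sharp, since the $AdS_7\times S^3$ vacuum of [11] has $\rho_e=0$ and $\rho_m=10\Lambda$.

## 7. Conclusions

Spontaneous compactification in the $USp(32)$ string does not depend on the symmetry of the solution in which it was first seen. It occurs in every static background whose electric flux stays below a fixed fraction of the $AdS_3\times S^7$ value. Magnetic fluxes, horizons and D5-brane throats do not prevent it. The threshold and the power of the coupling in the distance bound are both optimal, and analogous statements hold in the other two non-tachyonic strings.

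The result has three limitations. First, it concerns the actions (2.1) and (6.1) and their analogues in Section 6. It shows that they cease to apply within a given distance, but it does not say whether they do so through strong coupling, large curvature or a localized source. Second, time-dependent backgrounds are not covered. Third, we have made no attempt to optimize the numerical constants, and we do not know whether the factor $1/\epsilon$ is attained by actual solutions.

## Appendix: Horizons and regularity

For $d=1$, a non-degenerate horizon is called *regular* if the Euclidean metric $e^{2\sigma}d\tau^2+ds^2(Y)$ and the dilaton extend smoothly across $e^\sigma=0$ for a suitable period of $\tau$. The period may differ from one horizon to another.

Every function used in Section 3 is defined on $Y$. On such functions, ${\cal L}$, $|\nabla\nabla v|^2$ and ${\cal R}(\nabla v,\nabla v)$ are the same in Lorentzian and Euclidean signature. Near a given horizon, $d\mu$ is, up to a constant factor, the weighted volume of the smooth Euclidean section integrated over $\tau$. The horizon is an interior locus of that section. A partition of unity then shows that integrations by parts produce no horizon terms, whatever the temperatures. No boundary condition is imposed at horizons in (3.8).

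The set $B$ is open, connected and relatively compact. Rellich's theorem gives a minimizer of (3.8), which can be taken non-negative. Near a horizon it lifts to a $\tau$-independent weak solution on the Euclidean section, as one sees by averaging test functions over $\tau$.

The potential $U$ is Lipschitz. Interior elliptic regularity and the Harnack inequality [24] imply that $u>0$ in $B$ and that $u\in W^{3,q}_{\rm loc}$ for all finite $q$. Thus $v=2\ln u$ is of class $C^2$, and (3.14) holds almost everywhere with locally integrable terms. The integrations by parts leading to (3.15) and (3.16) contain the compactly supported factor $\chi^2$, so they require no regularity of $\partial B$.
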